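\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{assumption}[lem]{Assumption}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\ue}{u^\ep}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\title{Propagating interfaces in heterogeneous reaction-diffusion equations with time delay: geometric optics without the KPP condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the sharp interface limit of a reaction-diffusion equation, with or without time delay, in a medium that varies on the macroscopic scale. The reaction may be pulled or pushed monostable, degenerate, of ignition type or bistable, and its type may change from place to place. The arrival time of the interface is given by the largest distance lying below both the Huygens distance of the bistable theory and Freidlin's distance of the KPP theory. The convergence is global in time. As a consequence, we identify the limit of spreading speeds in periodic media of large period, in every dimension. This limit can exceed the predictions of both classical theories.
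\end{abstract}

\section{Introduction}\label{s:intro}

The subject of this paper is the behavior, as $\ep\to0^+$, of the solution $\ue$ of
\begin{equation}\label{eq}
\partial_t u(t,x)=\ep\Delta u(t,x)+\frac1\ep\big[f(x,u(t-\ep\tau,x))-u(t,x)\big],\quad t>0,\ x\in\R^N,
\end{equation}
with the history
\begin{equation}\label{eq-ID}
u(s,x)=\varphi(s/\ep,x),\quad -\ep\tau\le s\le0,\ x\in\R^N.
\end{equation}
The delay $\tau\ge0$ is allowed to vanish. In ecological terms, $u$ is a density of adults, $f$ is a birth rate, and $\ep$ compares the dispersal distance with the scale on which the habitat changes.

For a monostable $f$ that does not depend on $x$, Alfaro and Ducrot \cite{AD} proved that a convex initial set expands at the minimal speed of the travelling waves. Their result holds up to $t=\infty$ and does not need the KPP condition $f(u)\le f'(0)u$. Alfaro and Giletti \cite{AG} treated non delayed monostable equations that are periodic on the scale $\ep$. In both works the medium looks the same everywhere on the macroscopic scale.

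When it does not, there are two classical theories, both for $\tau=0$. For bistable reactions, the interface obeys the Huygens principle: its normal velocity at $x$ is the wave speed $c^*(x)$ of the equation frozen at $x$. See G\"artner \cite{Gartner} and Barles, Bronsard and Souganidis \cite{BBS}. For KPP reactions this is false. Freidlin \cite{Freidlin}, and then Evans and Souganidis \cite{ES}, showed that the motion is nonlocal, may have jumps, and is determined by the linearization at $u=0$. This theory was extended to delayed KPP equations in shifting habitats by Lam and Yu \cite{LY}; see \cite{LWY} for a recent survey.

To the best of our knowledge, the limit has not been identified for the reactions in between, not even for $\tau=0$, $N=1$ and a monostable $f$ with a weak Allee effect. Neither theory applies there. A pushed front is faster than the linearization predicts, while its exponentially small tail may still ignite a favorable zone far ahead. A competition between these two mechanisms has been analyzed in one-dimensional competition systems, where the outcome is the larger of two speeds, by Girardin and Lam \cite{GL} (see also \cite{HS}). In a heterogeneous medium the mechanisms can take turns any number of times. We solve the resulting problem.

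Let $\mathcal G$ be the set of nondecreasing $g\in C^1([0,1])$ with $g(0)=0$ for which there are $0\le\theta_g<\kappa_g\le1$ such that
\begin{equation}\label{class}
\begin{cases}
g(u)\le u\text{ on }[0,\theta_g],\quad g(u)>u\text{ on }(\theta_g,\kappa_g),\quad g(u)<u\text{ on }(\kappa_g,1],\\
g(\kappa_g)=\kappa_g,\quad g'(\kappa_g)<1,\quad \int_0^{\kappa_g}(g(u)-u)\,du>0.
\end{cases}
\end{equation}
This class contains monostable nonlinearities ($\theta_g=0$), degenerate or not, as well as ignition ones and bistable ones for which $\kappa_g$ is the invading state. When a quantity is attached to $g=f(x,\cdot)$ we write $\theta(x)$, $\kappa(x)$, and so on.

\begin{assumption}\label{ASS}
\begin{itemize}
\item[(i)] The map $x\mapsto f(x,\cdot)$ is uniformly continuous from $\R^N$ to $C^1([0,1])$, and takes its values in a compact set $\F\subset\mathcal G$.
\item[(ii)] There is a nonempty bounded open set $\Omega_0$ such that $\varphi:[-\tau,0]\times\R^N\to[0,1]$ vanishes for $x\notin\Omega_0$, is continuous on $[-\tau,0]\times\Omega_0$, and satisfies $\varphi(s,x)>\theta(x)$ there.
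\end{itemize}
\end{assumption}

\begin{rem}
When $\tau=0$, the monotonicity of $f$ is no restriction. A reaction term $F(x,u)$ can be written as $K(f(x,u)-u)$ with $K$ large, and $K$ is removed by rescaling $t$ and $\ep$.
\end{rem}

The limit involves two features of the frozen equations
\begin{equation}\label{frozen}
\partial_tv=\Delta v-v+g(v(t-\tau,x)),\qquad g\in\F.
\end{equation}
The first is the spreading speed. Let $U$ solve \eqref{frozen} on the line with history $m\one_{x<0}$, where $m\in(\theta_g,\kappa_g)$, and set
\[
c_g^*:=\sup\{c\in\R:\ U(t,ct)\to\kappa_g\text{ as }t\to\infty\}.
\]
This number is positive and independent of $m$ (Lemma \ref{LE-speed}). It is the minimal wave speed in the monostable case \cite{AW,LZ} and the unique wave speed in the bistable case \cite{SZ}.

The second is the linear dispersion relation. With $a_g:=g'(0)$, let $H_g(p)$ be the real root $H$ of
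\[
H=|p|^2-1+a_ge^{-\tau H},
\]
and set
\[
L_g(v):=\max_p\,(p\cdot v-H_g(p)),\qquad r_g:=H_g(0),\qquad c^\ell_g:=\inf_{\lambda>0}H_g(\lambda)/\lambda.
\]
Here $H_g(\lambda)$ is the value of $H_g$ on $|p|=\lambda$. The growth rate $r_g$ has the sign of $a_g-1$. We call $g$ \emph{pulled} if $c_g^*$ equals the linear speed $c_g^\ell$.

There are accordingly two ways to go from $x$ to $y$. A \emph{ride} on the front takes the time
\[
d(x,y):=\inf\Big\{\int\frac{|\gamma'|}{c^*(\gamma)}:\ \gamma\text{ a Lipschitz path from }x\text{ to }y\Big\}.
\]
A \emph{flight} of duration $t$ is a Lipschitz path $\gamma:[0,t]\to\R^N$ such that
\begin{equation}\label{flight}
\int_s^tL(\gamma,\gamma')\le0\quad\text{for all }s\in[0,t].
\end{equation}
This is Freidlin's condition: the density may become exponentially small along $\gamma$, but it has recovered at the end. Let $J(x,y)\in[0,\infty]$ be the infimum of the durations of flights from $x$ to $y$. We define
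\begin{equation}\label{def-D}
D(x,y):=\inf\sum_{i=1}^n\min\{d(x_{i-1},x_i),J(x_{i-1},x_i)\},\qquad T(x):=\inf_{y\in\Omega_0}D(y,x),
\end{equation}
where the first infimum is over all finite chains $x=x_0,\dots,x_n=y$. Thus $D$ is the largest function below $d$ and $J$ that satisfies the triangle inequality. It need not be symmetric. The function $T$ is Lipschitz, and its graph is the limit interface.

\begin{thm}[Convergence to a propagating interface]\label{THEO}
Let Assumption \ref{ASS} hold, and let $\eta\in(0,1)$.
\begin{itemize}
\item[(i)] We have
\[
\lim_{\ep\to0^+}\ \sup\big\{|\ue(t,x)-\kappa(x)|:\ x\in\R^N,\ t\ge(1+\eta)T(x)+\eta\big\}=0.
\]
\item[(ii)] There is $\delta>0$ such that, for all small $\ep>0$,
\[
\sup\big\{\ue(t,x):\ x\in\R^N,\ 0\le t\le(1-\eta)T(x)-\eta\big\}\le e^{-\delta/\ep}.
\]
\end{itemize}
\end{thm}

The interface therefore depends on $f$ only through the two functions $\partial_uf(x,0)$ and $c^*(x)$. The classical laws are its extreme cases.

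\begin{cor}[The two classical laws]\label{COR-laws}
\begin{itemize}
\item[(i)] Freidlin's law $D=J$ holds if and only if $f(x,\cdot)$ is pulled for every $x$.
\item[(ii)] The Huygens law $D=d$ holds if there is $E>0$ such that $H(x,E/c^*(x))\le E$ for every $x$. This is so if $f$ is independent of $x$, and also if $(\inf c^*)^2\ge4\sup r$, in particular if $r\le0$.
\end{itemize}
\end{cor}

For $f$ independent of $x$ we recover the convergence theorem of \cite{AD}, without convexity or smoothness of $\Omega_0$.

Since Theorem \ref{THEO} is global in time, it also describes spreading in slowly oscillating media.

\begin{cor}[Large periods]\label{COR-period}
Assume moreover that $f$ is $\mathbb Z^N$-periodic in $x$. Then $\mathcal N(x):=\lim_{n\to\infty}D(0,nx)/n$ exists and $W:=\{\mathcal N\le1\}$ is a compact convex neighborhood of $0$. Let $v^\Lambda$ solve
\[
\partial_tv=\Delta v-v+f(x/\Lambda,v(t-\tau,x))
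\]
with history $\varphi(s,x/\Lambda)$. For each $\eta\in(0,1)$ and all large $\Lambda$, we have, for all large $t$,
\[
|v^\Lambda(t,x)-\kappa(x/\Lambda)|\le\eta\ \text{ on }(1-\eta)tW,\qquad v^\Lambda(t,x)\le\eta\ \text{ outside }(1+\eta)tW.
\]
\end{cor}

For $N=1$ and $\tau=0$, the limit speed was found by Hamel, Nadin and Roques \cite{HNR} for KPP reactions, and by Ding, Hamel and Liang \cite{DHL} for bistable ones, where it is the harmonic mean of $c^*$. In Section \ref{s:cons} we give a monostable example whose limit speed is strictly larger than what either formula gives.

The main difficulty is the upper bound. We look for a barrier $e^{-\psi/\ep}$, which is not a super-solution where $\ue$ is of order one. A Liouville theorem shows that it is nevertheless never crossed, provided that $\psi$ satisfies the linear Hamilton--Jacobi inequality where $\psi\ge0$ and the Huygens inequality in a thin layer near $\psi=0$. We obtain such a $\psi$ from a control problem whose Lagrangian changes in that layer. We then show that each of its trajectories can be replaced by a chain of rides and flights, with a small relative loss of time, however long the trajectory is.

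Several tools are borrowed. The logarithmic transform goes back to \cite{Freidlin,ES}. The iteration of a finite time estimate is due to Weinberger \cite{W82}; see also \cite{BS}. Rossi \cite{Rossi} studied spreading by extracting an entire solution at a first contact point. The principle that steep fronts are the slowest ones is classical for pushed fronts \cite{Rothe,ST}.

Section \ref{s:preli} deals with the frozen equations and gives a criterion for upper barriers. Section \ref{s:paths} contains two stability properties of the variational problem \eqref{def-D}. Lower barriers are constructed in Section \ref{s:lower}, which proves Theorem \ref{THEO} $(i)$, and upper barriers in Section \ref{s:upper}, which proves Theorem \ref{THEO} $(ii)$. The corollaries are proved in Section \ref{s:cons}.

\section{Preliminary}\label{s:preli}

\subsection{Existence, comparison and compactness}

We extend each $g\in\F$ by $a_gu$ for $u<0$ and by $g(1)$ for $u>1$. Solutions are understood in the sense of Duhamel's formula. Problem \eqref{eq}--\eqref{eq-ID} has a unique bounded solution, with values in $[0,1]$. Since $f$ is nondecreasing and Lipschitz in $u$, the comparison principle holds for bounded sub- and super-solutions (see \cite{Wu} and \cite[Section 2]{AD}).

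If $\ep_n\to0$, the functions $u^{\ep_n}(t_n+\ep_nt,x_n+\ep_nx)$ solve \eqref{frozen} with $g$ replaced by $f(x_n+\ep_nx,\cdot)$. Along a subsequence, these nonlinearities converge to some $g\in\F$, locally uniformly in $x$. By parabolic estimates, a subsequence of solutions converges locally uniformly to a solution of \eqref{frozen}. If the histories converge a.e., the solutions converge, locally uniformly for $t>0$, to the solution with the limit history. The words ``by compactness'' refer to these facts.

An \emph{ancient} solution is one defined for all $t\le0$. If it takes its values in $[0,1]$, then
\begin{equation}\label{ancient}
v(t,\cdot)=\int_0^\infty e^{-s}e^{s\Delta}\big[g(v(t-s-\tau,\cdot))\big]\,ds .
\end{equation}
Hence $\sup v\le g(\sup v)$, that is $v\le\kappa_g$. By compactness,
\begin{equation}\label{below-kappa}
\limsup_{\ep\to0^+}\ \sup_{t\ge\eta,\,x\in\R^N}\big(\ue(t,x)-\kappa(x)\big)\le0\qquad\text{for all }\eta>0 .
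\end{equation}

The map $g\mapsto\kappa_g$ is continuous on $\F$. Indeed, if $g_n\to g$, a limit point of $\kappa_{g_n}$ is a fixed point of $g$ above which $g(u)\le u$, so it equals $\kappa_g$. A limit point of $\theta_{g_n}$ is also a fixed point of $g$. It differs from $\kappa_g$ by Rolle's theorem, so it is at most $\theta_g$. Hence there is $\nu_0>0$ such that $\kappa_g-2\nu_0>\theta_g$ on $\F$. We also recall that the solution of
\begin{equation}\label{dde}
y'(t)=g(y(t-\tau))-y(t)
\end{equation}
with a constant history in $(\theta_g,\kappa_g)$ increases to $\kappa_g$.

The map $q\mapsto1+q-a_ge^{-\tau q}$ is concave with slope at least $1$. Therefore $H_g$ is a convex, increasing, $1$-Lipschitz function of $|p|^2$. In particular it is convex in $p$, and
\begin{equation}\label{q-H}
q>H_g(p)\iff1+q-|p|^2>a_ge^{-\tau q}.
\end{equation}
Moreover
\begin{equation}\label{bounds}
|p|^2-1\le H_g(p)\le|p|^2+r_g,\qquad \frac{|v|^2}4-r_g\le L_g(v)\le\frac{|v|^2}4+1,\qquad L_g(0)=-r_g .
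\end{equation}
We set $\bar r:=1+\max_\F|r_g|$. Since $0\le\partial H/\partial a\le e^\tau$, the functions $H(x,p)$ and $L(x,v)$ are uniformly continuous in $x$, uniformly in $p$ and $v$.

\subsection{Spreading in the frozen equations}

The solution $U$ that defines $c^*_g$ is nonincreasing in $x$, bounded by $\kappa_g$, and $U(t,-\infty)$ solves \eqref{dde}.

\begin{lem}[Spreading speed]\label{LE-speed}
Let $g\in\F$.
\begin{itemize}
\item[(i)] The speed $c_g^*$ is finite and independent of $m$. If $c\ge0$ and $U(t,ct-C)\ge m'>\theta_g$ for all large $t$, then $c^*_g\ge c$.
\item[(ii)] We have $c_g^*>0$.
\item[(iii)] We have $c^\ell_g\le c^*_g$, and there is $\lambda\in[c_g^*/2,c_g^*+1]$ with $H_g(\lambda)\le c^*_g\lambda$.
\end{itemize}
\end{lem}

\begin{proof}
We drop the subscript $g$ and write $U_m$ when the level matters.

$(i)$ The super-solution $\min\{1,e^{K(t+\tau)-x}\}$, with $K$ large, shows that $c^*<\infty$. Since $U_m(t,-\infty)\to\kappa$, the history of $U_m$ at some time lies above a translate of $m'\one_{x<0}$, for any given $m'<\kappa$. So $c^*$ is independent of $m$. For the last claim we may assume $m'<\kappa$. For $c'<c$ and $S>0$, comparison from the time $t-S$ gives
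\[
U(t,c't)\ge U_{m'}\big(S,\,c't-c(t-S-\tau)+C\big).
\]
Letting $t\to\infty$ and then $S\to\infty$, we get $U(t,c't)\to\kappa$.

$(ii)$ Choose $m\in(\theta,\kappa)$ with $\int_0^m(g(u)-u)\,du>0$. The solution of $w''+g(w)-w=0$ with $w(0)=m$, $w'(0)=0$ decreases and reaches $0$ at a finite point. Extended by $m$ on the left and by $0$ on the right, it is a stationary sub-solution. The solution with history $w$ increases in time to a nonincreasing stationary solution $w_\infty$, with $w_\infty(-\infty)=\kappa$. The limit $w_\infty(+\infty)$ is a fixed point of $g$, and $\int_{w_\infty(+\infty)}^\kappa(g(u)-u)\,du=0$. By \eqref{class}, $w_\infty\equiv\kappa$. So at some time $S$ the history of this solution lies above $w(\cdot-1)$. Iterating and using $(i)$, we find $c^*\ge1/S$.

$(iii)$ If $r\le0$, then $\lambda=c^*$ works by \eqref{bounds}. Assume $r>0$, so that $\theta=0$, and let $0\le c<c^\ell$. Then $cp<H(p)$ for all $p\in\R$, that is, $p^2-cp-1+ae^{-\tau cp}>0$. Hence, for some $a'<a$ and some large $R$,
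\[
p^2-cp-1-\frac1R+a'e^{-\tau cp-c^2\tau^2/(2R)}\ge0\quad\text{for all }p\in\R.
\]
Taking $p=(x-ct)/R$, we see that $\delta e^{-(x-ct)^2/(2R)}$ is a sub-solution for all small $\delta>0$. For $t\in[2R,2R+\tau]$ we have $U\ge e^{-t}e^{t\Delta}(m\one_{x<0})\ge ke^{-x^2/(4R)}$ with $k>0$. This lies above the history of the sub-solution when $\delta$ is small. By $(i)$, $c^*\ge c$. Thus $c^*\ge c^\ell$.

The infimum defining $c^\ell$ is attained, so $H(\lambda)\le c^*\lambda$ for some $\lambda>0$. By \eqref{bounds}, $\lambda\le c^*+1$. If $\lambda<c^*/2$, then $H(c^*/2)\le c^*\lambda+(c^*)^2/4-\lambda^2\le(c^*)^2/2$, and we replace $\lambda$ by $c^*/2$.
\end{proof}

\begin{lem}[Expansion of balls]\label{LE-balls}
Let $g_0\in\F$, $0\le c<c^*_{g_0}$ and $0<\nu\le\nu_0$. There are $R_0>0$, $S_0>\tau$ and a neighborhood $\mathcal U$ of $g_0$ in $\F$ such that, for $g\in\mathcal U$ and $R\ge R_0$, the solution of \eqref{frozen} with history $(\kappa_g-\nu)\one_{B_R}$ satisfies
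\begin{equation}\label{expansion}
v\ge\kappa_g-\nu/2\quad\text{on }[s-\tau,s]\times\overline B_{R+cs},\quad\text{for all }s\ge S_0.
\end{equation}
In particular, $g\mapsto c^*_g$ is lower semicontinuous.
\end{lem}

\begin{proof}
Take $U$ for $g_0$ with $m=\kappa_{g_0}-\nu$. Choose $S_0>\tau$ so that $U(t,x)>\kappa_{g_0}-\nu/4$ for $t\ge S_0-\tau$ and $x\le c(t+\tau)$. By compactness, there are $R_1$ and $\mathcal U$ such that, for $g\in\mathcal U$, the solution with history $(\kappa_g-\nu)\one_{B(-R_1e_1,R_1)}$ exceeds $\kappa_g-\nu/2$ at the points $(t,\xi e_1)$ with $S_0-\tau\le t\le2S_0$ and $0\le\xi\le c(t+\tau)$.

Let $R\ge R_0:=2R_1$. Every point of $\overline B_{R+cs}$ lies on the boundary of, or outside and within distance $cs$ of, a ball of radius $R_1$ contained in $B_R$. By comparison and rotation invariance, \eqref{expansion} holds for $s\in[S_0,2S_0]$. Iteration gives it for all $s\ge S_0$. Finally, \eqref{expansion} and Lemma \ref{LE-speed} $(i)$ imply $c_g^*\ge c$ on $\mathcal U$.
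\end{proof}

\subsection{A Liouville theorem and a criterion for upper barriers}

\begin{prop}[Liouville theorem]\label{PROP-Liouville}
Let $g\in\F$, $p\in\R^N$ and $q>H_g(p)$. Let $v$ be defined for $t\le0$, with $0\le v\le Ce^{qt-p\cdot x}$. Then $v\equiv0$ in each of the following cases:
\begin{itemize}
\item[(i)] $v$ solves the linear equation $\partial_tv=\Delta v-v+a_gv(t-\tau,x)$;
\item[(ii)] $v$ solves \eqref{frozen}, $v\le1$ and $q>c^*_g|p|$.
\end{itemize}
\end{prop}

\begin{proof}
We drop the subscript $g$.

$(i)$ Since $1+q-|p|^2>0$, formula \eqref{ancient} holds with $av$ in place of $g(v)$. It improves the constant $C$ by the factor $ae^{-\tau q}/(1+q-|p|^2)$, which is less than $1$ by \eqref{q-H}. We iterate.

$(ii)$ If $p=0$, then $q>0$, so $v$ is uniformly small for very negative times. There $g(v)\le a'v$ with $a'$ as close to $a$ as we wish. The argument of $(i)$ shows that $v$ vanishes for these times, and hence for all times.

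Let now $p=\lambda e$ with $\lambda>0$ and $|e|=1$, and let $c:=q/\lambda$. Then $c>c^*$ and $H(\lambda)<c\lambda$. Assume $v\not\equiv0$. We shall build a sub-solution that vanishes on a half-line and moves faster than $c^*$.

\smallskip
\emph{Step 1: a steep profile.} Set
\[
V(z):=\sup\{v(t,x):\ t\le0,\ x\cdot e-ct\ge z\}.
\]
This function is nonincreasing, $V\le Ce^{-\lambda z}$, and $l:=V(-\infty)\in(0,\kappa]$. Let $X:=Y+c(S+\tau)$, where $S$ is an exponential random variable of mean $1$ and, given $S$, $Y$ is a centered Gaussian of variance $2S$. By \eqref{ancient},
\[
V\le\mathcal TV,\qquad\text{where }\ \mathcal TV(z):=\mathbb E\,g(V(z+X)).
\]
The variable $X$ has a positive density, $\mathbb EX=c(1+\tau)$, and $\mathbb Ee^{-\lambda X}<\infty$ because $1+c\lambda-\lambda^2>0$. Moreover
\[
(\mathcal TV)''+c(\mathcal TV)'-\mathcal TV+g(V(\cdot+c\tau))=0 .
\]
If $l\le\theta$, then $g(V)\le V$, and therefore
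\[
0\le\int_\R\big(\mathbb EV(z+X)-V(z)\big)\,dz=-l\,\mathbb EX<0,
\]
which is absurd. So $l>\theta$.

The iterates $\mathcal T^nV$ are nondecreasing in $n$, and their limits at $-\infty$ are $g^n(l)$, which tend to $\kappa$. Fix $n\ge2$ so large that $g'(g^n(l))<1$, and set $W:=\mathcal T^nV$. Then $W\in C^2(\R)$, $W'<0$, $W\le\kappa$, $W=O(e^{-\lambda z})$ at $+\infty$, and
\[
W''+cW'-W+g(W(\cdot+c\tau))\ge0.
\]

\emph{Step 2: removing the tail.} Choose $\mu\in(0,\lambda)$ and $c'\in(c^*,c)$ with $H(\mu)<c'\mu$. Set $\chi(z):=(1+e^{\mu z})^{-1}$ and $w:=W-\delta\chi$. Since $W$ is decreasing,
\[
w''+c'w'-w+g(w(z+c'\tau))\ge(c-c')|W'|-\delta\,\mathcal R,
\]
where
\[
\mathcal R:=\chi''+c'\chi'-\chi+g'(\xi)\chi(z+c'\tau)
\]
and $\xi$ lies between $w(z+c'\tau)$ and $W(z+c'\tau)$.

As $z\to-\infty$ and $\delta\to0$, we have $\mathcal R\to-1+g'(g^n(l))<0$. As $z\to+\infty$, we have $\mathcal R/\chi\to\mu^2-c'\mu-1+ae^{-\mu c'\tau}<0$, uniformly in $\delta\le1$. So there is $Z$ such that $\mathcal R\le0$ for $|z|\ge Z$ and all small $\delta$. On $[-Z,Z]$ the term $(c-c')|W'|$ dominates $\delta\mathcal R$ if $\delta$ is small. Thus $w(x-c't)$ is a sub-solution of \eqref{frozen} on the line.

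We have $\sup w<\kappa$, and $w(-\infty)>\theta$ for small $\delta$. Also $w<0$ near $+\infty$, because $\mu<\lambda$. Hence the history of this sub-solution lies below a translate of $m\one_{x<0}$ for some $m\in(\theta,\kappa)$. Comparison and Lemma \ref{LE-speed} $(i)$ give $c^*\ge c'$, a contradiction.
\end{proof}

In the next statement the set $\Omega_0$ need not be bounded.

\begin{prop}[Criterion for upper barriers]\label{PROP-criterion}
Let $\psi\in C^2(\R\times\R^N)$ have bounded first and second derivatives. Assume that, for some $\beta,\delta>0$ and all $t\ge0$,
\begin{equation}\label{criterion}
\begin{aligned}
\partial_t\psi+H(x,\nabla\psi)&\le-\beta&&\text{where }\psi\ge0,\\
\partial_t\psi+c^*(x)|\nabla\psi|&\le-\beta&&\text{where }0\le\psi\le\delta .
\end{aligned}
\end{equation}
Let $\ue$ solve \eqref{eq}, with a history that takes its values in $[0,1]$ and vanishes outside a set $\Omega_0$ on which $\psi(0,\cdot)\le-\delta$. Then, for small $\ep$,
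\[
\ue\le e^{-\psi/\ep}\quad\text{on }[0,\infty)\times\R^N.
\]
The same is true if $f$ is replaced in \eqref{eq} by $\F$-valued nonlinearities $f^\ep$ such that $\sup_x\|f^\ep(x,\cdot)-f(x,\cdot)\|_{C^1}\to0$.
\end{prop}

\begin{proof}
Let $k$ be a Lipschitz constant of $\psi$, and let $A(t)$ be the supremum of $\ue e^{\psi/\ep}$ over $[-\ep\tau,t]\times\R^N$. Then $A(0)\le e^{k\tau-\delta/\ep}$.

We claim that $A(t+\ep)\le KA(t)$, with $K$ independent of $t$ and $\ep$. Fix $x_0$ and write points as $(t+\ep s,x_0+\ep y)$. The function
\[
A(t)\exp\Big(-\frac{\psi(t,x_0)}\ep+k\tau+k\sqrt{1+|y|^2}+C(s+\tau)\Big)
\]
lies above $\ue$ for $s\in[-\tau,0]$. Its minimum with $1$ is a super-solution if $C$ is large, depending only on $k$, $N$ and $\F$. Evaluating at $y=0$ and $s\in[0,1]$ proves the claim.

Suppose that the conclusion fails along a sequence $\ep_n\to0$. Let $j_n$ be the first integer with $A(j_n\ep_n)>1$. By the claim, $j_n\to\infty$ and $A(j_n\ep_n)\le K$. There is a point $(t_n,x_n)$, with $(j_n-1)\ep_n<t_n\le j_n\ep_n$, at which
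\[
u^{\ep_n}(t_n,x_n)>m_n:=e^{-\psi(t_n,x_n)/\ep_n}.
\]
In particular $m_n<1$ and $\psi(t_n,x_n)>0$. Along a subsequence, $f(x_n,\cdot)\to g$, $m_n\to m$ and $(-\partial_t\psi,\nabla\psi)(t_n,x_n)\to(q,p)$. By \eqref{criterion}, $q\ge H_g(p)+\beta$.

The functions $v_n(t,x):=m_n^{-1}u^{\ep_n}(t_n+\ep_nt,x_n+\ep_nx)$ satisfy $v_n\le Ke^{qt-p\cdot x+o(1)}$, locally uniformly in $\{t\le0\}$. By parabolic estimates, a subsequence converges locally uniformly to a function $v$ with $0\le v\le Ke^{qt-p\cdot x}$ and $v(0,0)\ge1$.

If $m=0$, then $v$ solves the linear equation. If $m>0$, then $mv$ is an ancient solution of \eqref{frozen}. In this case $\psi(t_n,x_n)\to0$, so \eqref{criterion} and the lower semicontinuity of $c^*$ give $q\ge c_g^*|p|+\beta$. Both cases contradict Proposition \ref{PROP-Liouville}.
\end{proof}

\begin{lem}[Continuity of speeds]\label{LE-cont}
The map $g\mapsto c_g^*$ is continuous on $\F$.
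\end{lem}

\begin{proof}
Only upper semicontinuity remains to be proved. Let $g_n\to g$ and $c>c_g^*$, and take $\lambda$ from Lemma \ref{LE-speed} $(iii)$. We apply Proposition \ref{PROP-criterion} with
\[
f\equiv g,\quad\ep=1/n,\quad f^\ep\equiv g_n,\quad\Omega_0=\{x_1<0\},\quad\psi=\lambda(x_1-ct)-1 .
\]
For large $n$, the solution $U$ associated with $g_n$ then satisfies $U(t,x)\le e^{n-\lambda(x-ct)}$. Hence $c^*_{g_n}\le c$.
\end{proof}

In particular, $c^*(x)$ is uniformly continuous, and $0<c_0\le c^*\le c_1$ for some constants $c_0,c_1$.

\section{Rides and flights}\label{s:paths}

Both bounds in Theorem \ref{THEO} produce small errors in $L$. We show here that such errors cost only a small fraction of the travel time. Set $\widetilde H(x,p):=\max\{H(x,p),c^*(x)|p|\}$, which is convex in $p$. For $M\ge c_1+1$, set
\[
L_M(x,v):=\max_{|p|\le M}\big(p\cdot v-H(x,p)\big),\qquad\widetilde L_M(x,v):=\max_{|p|\le M}\big(p\cdot v-\widetilde H(x,p)\big).
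\]
Then $\widetilde L_M\le L_M\le L$. The first lemma says that over short times nothing beats a ride by much.

\begin{lem}[Short paths]\label{LE-short}
Let $\eta\in(0,1)$. There are $\sigma,\beta\in(0,\eta]$, independent of $M$, with the following property. If $0<t\le l\le\sigma$ and $\gamma:[0,t]\to\R^N$ is a Lipschitz path with $\int_0^t\widetilde L_M(\gamma,\gamma')\le2\beta l$, then
\[
d(\gamma(0),\gamma(t))\le t+\eta l .
\]
\end{lem}

\begin{proof}
Taking $|p|=1$ gives $\widetilde L_M(x,v)\ge|v|-C$. So $\gamma$ stays within distance $(C+2)\sigma$ of $x:=\gamma(0)$. Below, $\omega$ denotes quantities that tend to $0$ with $\sigma$, uniformly in $x$.

Let $\lambda\in[c_0/2,c_1+1]$ be given by Lemma \ref{LE-speed} $(iii)$ for $f(x,\cdot)$, so that $\widetilde H(x,\lambda)=\lambda c^*(x)$. Let $e$ be a unit vector with $e\cdot(\gamma(t)-x)=|\gamma(t)-x|$. Then $\widetilde L_M(\gamma,\gamma')\ge\lambda e\cdot\gamma'-\lambda c^*(x)-\omega$. Integrating, we get
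\[
|\gamma(t)-x|\le c^*(x)t+\frac2{c_0}(\omega+2\beta)l .
\]
Since $d(x,\gamma(t))\le|\gamma(t)-x|/(c^*(x)-\omega)$, the lemma follows.
\end{proof}

The second lemma turns an approximate flight into a flight with a margin, followed by a ride. The difficulty is that $r$ may vanish or change sign, so that waiting does not always help.

\begin{lem}[Approximate flights]\label{LE-long}
Let $\eta\in(0,1)$. There are $\rho>0$, $\beta\in(0,\rho/2]$ and $M\ge c_1+1$ with the following property. Let $\gamma:[0,t]\to\R^N$ be a Lipschitz path from $x$ to $y$ such that
\[
\int_s^tL_M(\gamma,\gamma')\le\beta(t-s)\quad\text{for all }s\in[0,t].
\]
Then there is a point $z$ with $d(z,y)\le\eta t$ such that either $z=x$, or there is a path $\widetilde\gamma:[0,\widetilde t\,]\to\R^N$ from $x$ to $z$, with $\widetilde t\le(1+\eta)^2t$, satisfying
\begin{equation}\label{robust}
|\widetilde\gamma'|\le M,\qquad r(z)\ge\rho,\qquad\int_s^{\widetilde t}\big(L(\widetilde\gamma,\widetilde\gamma')+\beta\big)\le0\ \text{ for all }s\in[0,\widetilde t\,].
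\end{equation}
In particular, $D(x,y)\le(1+4\eta)t$.
\end{lem}

\begin{proof}
Choose $\rho\in(0,1]$ with $4\sqrt{2\rho}\le\eta c_0$, and set $\beta:=\eta\rho/4$.

\smallskip
\emph{Step 1: bounding the velocity.} By \eqref{bounds}, a maximizer $p$ in the definition of $L(x,v)$ satisfies $|p-v/2|^2\le1+\bar r$. So, if $M$ is large, $L_M=L$ for $|v|\le M$, and the maximizer for the velocity $Me$, $|e|=1$, is $\lambda e$ with $1\le\lambda\le M$. As $H(x,\lambda)\ge0$, we obtain for $v=|v|e$ with $|v|>M$
\[
L_M(x,v)\ge\lambda|v|-H(x,\lambda)\ge\frac{|v|}ML(x,Me)\ge\frac{|v|}M\Big(\frac{M^2}4-\bar r\Big).
\]
We slow $\gamma$ down to the speed $M$ wherever it is faster. By the inequality above, this does not increase the action of any portion of the path. Since $L_M\ge-\bar r$, the additional time is at most
\[
\int_{\{|\gamma'|>M\}}\frac{|\gamma'|}M\le\frac{(\beta+\bar r)\,t}{M^2/4-\bar r}\le\eta t
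\]
for large $M$. We get a path, still called $\gamma$, of duration $t_1\le(1+\eta)t$, with $|\gamma'|\le M$ and $\int_s^{t_1}L\le\beta(t_1-s)$ for all $s$.

\smallskip
\emph{Step 2: choosing where to land.} Let $s_0$ minimize $s\mapsto\int_s^{t_1}(r(\gamma)-\rho)$ over $[0,t_1]$, and set $z:=\gamma(s_0)$. Then
\begin{equation}\label{landing}
\int_{s_0}^{t_1}r(\gamma)\le\rho(t_1-s_0),\qquad\int_s^{s_0}r(\gamma)\ge\rho(s_0-s)\quad\text{for }s\le s_0 .
\end{equation}
By \eqref{bounds}, $\int_{s_0}^{t_1}|\gamma'|^2\le4(\beta+\rho)(t_1-s_0)$. Hence $d(z,y)\le2\sqrt{2\rho}\,t_1/c_0\le\eta t$. If $s_0=0$, we are done.

Otherwise $r(z)\ge\rho$ by \eqref{landing}. Set $\widetilde t:=(1+\eta)t_1$ and $\widetilde\gamma((1+\eta)s):=\gamma(\min\{s,s_0\})$. The inequality in \eqref{robust} is clear on the final part, where $\widetilde\gamma$ rests at $z$. Let $s\le s_0$. Since $L\ge-r$,
\[
\int_s^{s_0}L(\gamma,\gamma')\le\beta(t_1-s)+\rho(t_1-s_0).
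\]
By convexity, $(1+\eta)L(x,v/(1+\eta))\le L(x,v)-\eta r(x)$. Therefore
\begin{align*}
\int_{(1+\eta)s}^{\widetilde t}L(\widetilde\gamma,\widetilde\gamma')&\le\beta(t_1-s)+\rho(t_1-s_0)-\eta\rho(s_0-s)-(1+\eta)\rho(t_1-s_0)\\
&=-3\beta(t_1-s).
\end{align*}
This proves \eqref{robust}.
\end{proof}

Both lemmas remain true when $\beta$ is decreased. From now on we fix $\eta\in(0,1/4)$ and constants $\sigma,\beta,\rho,M$ for which both hold.

\section{Lower barriers}\label{s:lower}

Fix $\nu\in(0,\nu_0]$. By Lemmas \ref{LE-balls} and \ref{LE-cont} and a finite covering of $\F$, there are $R>0$ and $S>\tau$ such that \eqref{expansion} holds for every $g\in\F$ and all $s\ge S$, with $c=(1-\eta)c_g^*$. We say that $(t,x)$ is \emph{occupied} if
\[
\ue\ge\kappa(x)-\nu\quad\text{on }[t-\ep\tau,t]\times B(x,\ep R).
\]

\subsection{Generation of interface and rides}

\begin{lem}[Generation]\label{LE-gen}
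\begin{itemize}
\item[(i)] For each $x_0\in\Omega_0$ there is $S_1$ such that $(\ep S_1,x_0)$ is occupied for small $\ep$.
\item[(ii)] For each $m>0$ there is $S_2$ such that, for small $\ep$ and all $(t,z)$, the following holds. If $r(z)\ge\rho$ and $\ue\ge m$ on $[t-\ep\tau,t]\times B(z,\sqrt\ep)$, then $(t+\ep S_2,z)$ is occupied.
\end{itemize}
\end{lem}

\begin{proof}
In both cases the history is bounded below by a constant $m$, on a ball whose radius is large compared with $\ep$. In $(i)$ we can take $m\in(\theta(x_0),\kappa(x_0))$. In $(ii)$ we may assume $m\le\nu_0$, and $\theta_g=0$ whenever $r_g\ge\rho$. The solution of \eqref{dde} with history $m$ increases to $\kappa_g$. In case $(ii)$ the convergence is uniform over the compact set $\{g\in\F:r_g\ge\rho\}$, by Dini's theorem. Choose $S_i>\tau$ so that this solution exceeds $\kappa_g-\nu/2$ from the time $S_i-\tau$ on. The conclusion follows by comparison and compactness.
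\end{proof}

\begin{lem}[Rides]\label{LE-ride}
For small $\ep$, if $(t,x)$ is occupied, then so is $(t',y)$ for all $y\in\R^N$ and all $t'\ge t+(1-2\eta)^{-1}d(x,y)+\ep S$.
\end{lem}

\begin{proof}
Consider first a single step: $t'=t+\ep s$ with $s\in[S,2S]$, and $|y-x|\le(1-\eta)c^*(x)\ep s$. If the claim failed for such steps along a sequence $\ep_n\to0$, comparison and compactness would contradict \eqref{expansion}, since $\kappa$ is uniformly continuous.

In general there is a path $\gamma:[t,t']\to\R^N$ from $x$ to $y$ with $|\gamma'|\le(1-2\eta)c^*(\gamma)$. We divide $[t,t']$ into intervals with lengths in $[\ep S,2\ep S]$. Since $c^*$ is uniformly continuous, each of them is a step of the above kind when $\ep$ is small.
\end{proof}

\subsection{Lower barriers along flights}

\begin{prop}[Flights]\label{PROP-flight}
For small $\ep$ the following holds for every path $\gamma:[0,t]\to\R^N$ from $x$ to $z$ that satisfies \eqref{robust}, whatever its duration $t$. If $(t_0,x)$ is occupied, then $(t_1,z)$ is occupied for some $t_1\le t_0+t+\eta\sigma$.
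\end{prop}

\begin{proof}
\emph{Step 1: smoothing.} Extend $\gamma$ by constants outside $[0,t]$, and set
\[
b_0(s):=-\int_s^t\big(L(\gamma,\gamma')+\beta\big),\qquad s\in\R.
\]
This function is nonnegative on $[0,t]$, and is $C_1$-Lipschitz with $C_1$ independent of the path. Let $\zeta_h$ be an even mollifier supported in $[-h,h]$, and set
\[
\gamma_h:=\gamma*\zeta_h,\qquad b:=b_0*\zeta_h+(3C_1+3)h .
\]
Then $b\ge3h$ on $[-2h,t+h]$. For $s\ge t+h$ we have $\gamma_h(s)=z$ and $b(s)=(3C_1+3)h-(r(z)-\beta)(s-t)$. So the first zero $s_1$ of $b$ after $-2h$ satisfies
\[
t+h+3h/C_1\le s_1\le t+(6C_1+6)h/\rho .
\]
Fix $P$ with $P\ge M$ and $P^2\ge MP+C_1+2$. By Jensen's inequality and the uniform continuity of $L$ and $H$ in $x$, we can fix $h$, independently of the path, so small that
\begin{gather}
b'\ge L(\gamma_h,\gamma_h')+\frac{3\beta}4,\qquad|H(y,p)-H(y',p)|\le\frac\beta4\ \text{ if }|y-y'|\le Ph,\label{choice-h}\\
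3h+(6C_1+6)h/\rho\le\eta\sigma/2.\notag
\end{gather}

\emph{Step 2: a Gaussian sub-solution.} Choose $\beta'>0$ with $\beta'e^{\tau(MP+C_1)}\le\beta/4$. Then choose $m\in(0,1]$ such that $g(u)\ge(a_g-\beta')u$ for $u\in[0,m]$ and $g\in\F$. For $-2h\le s\le s_1$ set
\[
w(s,y):=m\exp\Big(-\frac1\ep\Big[b(s)+\frac{|y-\gamma_h(s)|^2}{2h}\Big]\Big)\le m .
\]
With $p:=(y-\gamma_h(s))/h$ and $q:=p\cdot\gamma_h'(s)-b'(s)$, we compute, for $s\ge-h$,
\[
\frac{\ep\partial_sw-\ep^2\Delta w+w-f(y,w(s-\ep\tau,y))}{w}=1+q-|p|^2+\frac{\ep N}h-\frac{f(y,w(s-\ep\tau,y))}{w}.
\]
If $|p|\ge P$, then $1+q-|p|^2\le-1$, and the right-hand side is negative for small $\ep$.

If $|p|\le P$, then \eqref{choice-h} gives $q\le H(y,p)-\beta/2$. Hence
\[
1+q-|p|^2-a(y)e^{-\tau q}\le-\beta/2 .
\]
Moreover $|q|\le MP+C_1$ and $w(s-\ep\tau,y)=w(s,y)e^{-\tau q+O(\ep)}$. The error is uniform, because $b''$ and $\gamma_h''$ are bounded independently of the path. So the right-hand side is at most $-\beta/4+O(\ep)$. Thus $w$ is a sub-solution on $[-h,s_1]\times\R^N$ for small $\ep$.

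\smallskip
\emph{Step 3: comparison.} We have $\ue(t_0,\cdot)\ge\nu_0$ on $B(x,\ep R)$, and $\ue(t_0+s',\cdot)\ge e^{-s'/\ep}e^{\ep s'\Delta}\ue(t_0,\cdot)$. For $s'\in[h,2h]$ and small $\ep$, this yields
\[
\ue(t_0+s',y)\ge\exp\Big(-\frac1\ep\Big[3h+\frac{|y-x|^2}{2h}\Big]\Big)\ge w(s'-3h,y),
\]
since $\gamma_h=x$ and $b\ge3h$ on $[-2h,-h]$. By comparison, $\ue(t_0+3h+s,y)\ge w(s,y)$ up to $s=s_1$.

On $[s_1-\ep\tau,s_1]\times B(z,\sqrt\ep)$ we have $w\ge me^{-C_1\tau-1/(2h)}$, a constant independent of $\ep$ and of the path. By Lemma \ref{LE-gen} $(ii)$, the point $(t_0+3h+s_1+\ep S_2,z)$ is occupied. For small $\ep$ this time is at most $t_0+t+\eta\sigma$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{THEO} $(i)$.}
Choose a finite set $X\subset\Omega_0$ such that every point of $\Omega_0$ is within $d$-distance $\eta$ of $X$. By Lemma \ref{LE-gen} $(i)$, for small $\ep$ each point of $X$ is occupied at some time not larger than $\eta$.

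Let $x\in\R^N$. There is a chain of rides and flights from a point of $X$ to $x$, of total duration at most $T(x)+2\eta$. A flight of duration $t\le\sigma$ can be replaced by a ride of duration at most $(1+\eta)t$, by Lemma \ref{LE-short} with $l=t$. To a longer flight we apply Lemma \ref{LE-long}. After merging consecutive rides, we obtain a chain of duration at most $(1+4\eta)(T(x)+2\eta)$. It alternates $n+1$ rides, possibly trivial, and $n$ paths satisfying \eqref{robust}, where $n\le(T(x)+2\eta)/\sigma$.

We apply Lemma \ref{LE-ride} and Proposition \ref{PROP-flight} in turn. They show that $(t,x)$ is occupied for all
\[
t\ge\eta+\frac{1+4\eta}{1-2\eta}\,(T(x)+2\eta)+n\eta\sigma+(n+1)\ep S .
\]
When $\ep S\le\eta\sigma$, the right-hand side is at most $(1+C\eta)T(x)+C\eta$, with an absolute constant $C$. The smallness required of $\ep$ does not depend on $x$. Since $\eta$ and $\nu$ are arbitrary, this and \eqref{below-kappa} complete the proof. \qed

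\section{Global in time upper barriers}\label{s:upper}

We now construct a function $\psi$ satisfying \eqref{criterion}. Set $\delta:=\beta\sigma$. A pair of Lipschitz functions $(\gamma,b):[0,t]\to\R^N\times[0,\infty)$ is called \emph{admissible} if $\gamma(0)\in\Omega_0$, $b(0)=0$ and, almost everywhere,
\[
b'\ge L_M(\gamma,\gamma')-\beta\ \text{ on }\{b>\delta\},\qquad b'\ge\widetilde L_M(\gamma,\gamma')-\beta\ \text{ on }\{b\le\delta\}.
\]
One should think of $e^{-b/\ep}$ as the density along $\gamma$. In the layer $\{b\le\delta\}$, moving at the speed $c^*$ is free. For $t>0$ we define
\[
\Phi(t,x):=\inf\{b(t):\ (\gamma,b)\text{ admissible on }[0,t],\ \gamma(t)=x\}.
\]

\begin{lem}[Position of the layer]\label{LE-layer}
If $\Phi(t,x)<\delta$, then $T(x)\le(1+5\eta)t+\eta$.
\end{lem}

\begin{proof}
Take an admissible pair with $\gamma(t)=x$ and $b(t)<\delta$. Set $t_0:=0$. Given $t_k<t$ with $b(t_k)\le\delta$, set $t_k':=\min\{t_k+\sigma,t\}$. Let $s_k$ be the last time in $[t_k,t_k']$ at which $b\le\delta$, and let $t_{k+1}$ be the first time in $[t_k',t]$ at which $b\le\delta$. This procedure reaches $t$ in at most $t/\sigma+1$ steps.

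Since $b'\ge\widetilde L_M-\beta$ almost everywhere,
\[
\int_{t_k}^{s_k}\widetilde L_M(\gamma,\gamma')\le b(s_k)-b(t_k)+\beta\sigma\le2\beta\sigma .
\]
Lemma \ref{LE-short} with $l=\sigma$ gives $D(\gamma(t_k),\gamma(s_k))\le s_k-t_k+\eta\sigma$.

If $s_k<t_{k+1}$, then $b>\delta$ on $(s_k,t_{k+1})$ and $b=\delta$ at both ends. So, for $s$ in this interval,
\[
\int_s^{t_{k+1}}\big(L_M(\gamma,\gamma')-\beta\big)\le\delta-b(s)\le0 .
\]
Lemma \ref{LE-long} gives $D(\gamma(s_k),\gamma(t_{k+1}))\le(1+4\eta)(t_{k+1}-s_k)$. Summing over $k$ proves the lemma.
\end{proof}

\begin{lem}[Hamilton--Jacobi inequalities]\label{LE-HJ}
The function $\Phi$ is Lipschitz on $(0,\infty)\times\R^N$, with $|\nabla\Phi|\le M$, and $\Phi(t,x)\le t$ for $x\in\Omega_0$. Almost everywhere,
\[
\partial_t\Phi+H(x,\nabla\Phi)\le-\beta\ \text{ on }\{\Phi>0\},\qquad\partial_t\Phi+\widetilde H(x,\nabla\Phi)\le-\beta\ \text{ on }\{0<\Phi<\delta\}.
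\]
\end{lem}

\begin{proof}
For some constant $C$ we have
\[
M|v|-C\le\widetilde L_M(x,v)-\beta\le L_M(x,v)-\beta\le M|v|+1 .
\]
So an admissible pair can be started, or continued, along any Lipschitz path with $b'=M|\gamma'|+1$. It follows that $\Phi$ is finite, that $\Phi(t,x)\le t$ on $\Omega_0$, and that $\Phi(t+s,x)\le\Phi(t,x)+s$.

If $(\gamma,b)$ is admissible with $\gamma(t)=x$, then $\Phi(t,y)\le b(t-s)+M|y-\gamma(t-s)|+s$. Letting $s\to0$, we see that $\Phi(t,\cdot)$ is $M$-Lipschitz. If instead $\gamma(t+s)=x$, then
\[
b(t+s)\ge b(t)+M|x-\gamma(t)|-Cs\ge\Phi(t,x)-Cs .
\]
Thus $\Phi$ is Lipschitz in time as well.

Let $\Phi$ be positive and differentiable at $(t,x)$, and let $v\in\R^N$. We continue an almost optimal pair with $\gamma'=v$ and $b'=L_M(\gamma,v)-\beta$. It stays admissible for a short time that does not depend on the pair, because $b(t)\ge\Phi(t,x)>0$. Hence
\[
\partial_t\Phi+v\cdot\nabla\Phi\le L_M(x,v)-\beta\le L(x,v)-\beta .
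\]
Maximizing over $v$ gives the first inequality. If moreover $\Phi(t,x)<\delta$, almost optimal pairs stay in $\{b\le\delta\}$ for a short time, and we may use $\widetilde L_M$ in place of $L_M$. Since $\widetilde L_M$ lies below the Legendre transform of the convex function $\widetilde H(x,\cdot)$, the second inequality follows in the same way.
\end{proof}

\noindent{\bf Proof of Theorem \ref{THEO} $(ii)$.}
Extend $\Phi$ by $\Phi(0^+,x)$ for $t\le0$, and set
\[
\psi(t,x):=(\Phi*\zeta)(t+\delta/8,x)-\delta/2 .
\]
Here $\zeta$ is a space-time mollifier of radius less than $\delta/8$. We take the radius so small that, on any translate of its support, $\Phi$ oscillates by at most $\delta/16$, and $H(\cdot,p)$ and $\widetilde H(\cdot,p)$ oscillate by at most $\beta/2$ for $|p|\le M$.

The function $\psi$ has bounded first and second derivatives, and $\psi(0,\cdot)\le-\delta/4$ on $\Omega_0$. Let $t\ge0$. If $\psi(t,x)\ge0$, the convolution involves only points with positive time at which $\Phi>0$. If moreover $\psi(t,x)\le\delta/4$, then $\Phi<\delta$ at these points. By Lemma \ref{LE-HJ} and Jensen's inequality, \eqref{criterion} holds with $\beta/2$ and $\delta/4$ in place of $\beta$ and $\delta$. Proposition \ref{PROP-criterion} then gives, for small $\ep$,
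\[
\ue\le e^{-\psi/\ep}\quad\text{on }[0,\infty)\times\R^N .
\]
If $T(x)>(1+5\eta)(t+\delta/8)+\eta$, Lemma \ref{LE-layer} shows that $\Phi(t+\delta/8,x)\ge\delta$. Then $\psi(t,x)\ge\delta/4$ and $\ue(t,x)\le e^{-\delta/(4\ep)}$. Since $\delta\le\eta$ and $\eta$ is arbitrary, the proof is complete. \qed

\section{Consequences}\label{s:cons}

By \eqref{bounds} and \eqref{flight}, a flight of duration $t$ has length at most $2\sqrt{\bar r}\,t$. So $D(x,y)$ is bounded above and below by positive multiples of $|x-y|$.

\medskip
\noindent{\bf Proof of Corollary \ref{COR-laws}.}
$(i)$ If every $f(x,\cdot)$ is pulled, then $L(x,v)\le0$ for $|v|\le c^*(x)$. So any path run at the speed $c^*$ is a flight, and $J\le d$. A concatenation of flights is a flight, hence $D=J$.

Conversely, suppose that $c^\ell(x)<c^*(x)$. Pick $c\in(0,c^*(x))$ and $\lambda>0$ with $H(x,\lambda)<c\lambda$. A flight from $x$ to $y$ of small duration $t$ stays close to $x$. Along it, $L(\gamma,\gamma')\ge\lambda(e\cdot\gamma'-c)$ for every unit vector $e$, so that $|y-x|\le ct$. Therefore $J(x,y)>d(x,y)\ge D(x,y)$ for $y\ne x$ close to $x$.

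$(ii)$ The hypothesis gives $L(x,v)\ge E\,(|v|/c^*(x)-1)$. Integrating along a flight, we get $d\le J$, and so $D=d$. If $f$ is independent of $x$, take $E=\lambda c^*$ with $\lambda$ from Lemma \ref{LE-speed} $(iii)$. If $(\inf c^*)^2\ge4\sup r$, take $E=(\inf c^*)^2/2$ and use \eqref{bounds}. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{COR-period}.}
The function $D$ satisfies the triangle inequality and is invariant under simultaneous integer translations of its arguments. Hence $x\mapsto D(0,x)$ is Lipschitz, and subadditive up to an additive constant. By Fekete's lemma $\mathcal N$ exists. It is convex, positively homogeneous and comparable to $|x|$, and $T(x)=\mathcal N(x)+o(|x|)$ as $|x|\to\infty$. Since $v^\Lambda(t,x)=\ue(\ep t,\ep x)$ with $\ep=1/\Lambda$, the corollary follows from Theorem \ref{THEO} applied with $\eta/4$. \qed

\medskip
\noindent{\bf A medium that is faster than both laws.}
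Let $N=1$, $\tau=0$ and
\[
f(x,u)=u+r(x)\,u(1-u)(1+\xi(x)u),
\]
where $r$ and $\xi$ are smooth and $1$-periodic, $k\le r\le3k/2$ and $0\le\xi\le200$. We take $k>0$ so small that $f$ is increasing in $u$. By Hadeler and Rothe \cite{HR},
\[
c^*=2\sqrt r\ \text{ if }\xi\le2,\qquad c^*=\sqrt r\,\frac{2+\xi}{\sqrt{2\xi}}\ \text{ if }\xi\ge2 .
\]
Assume that $\xi=200$ on $[0,0.9]$. Assume also that $\xi=0$ and $r'>0$ on some interval $[x_1,x_2]\subset(0.9,1)$. Flights have mean speed at most $\sqrt{6k}$, so
\[
d(0,1)\le\frac{0.14}{\sqrt k}<\frac1{\sqrt{6k}}\le\lim_{n\to\infty}\frac{J(0,n)}n .
\]

Now cross $[x_1,x_2]$ at the speed $2\sqrt{E-r(x)}$. Along this path $L=E-2r$, which is decreasing. Choose $E\in[2k,3k]$ so that the total action vanishes. The path is then a flight, and its duration $t$ satisfies
\[
Et=\int_0^t(L+E)=\int_{x_1}^{x_2}\sqrt{E-r}\,dx<\int_{x_1}^{x_2}\frac{E}{2\sqrt r}\,dx=E\,d(x_1,x_2).
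\]
Thus $\mathcal N(1)\le D(0,1)<d(0,1)$. The limit speed $1/\mathcal N(1)$ is strictly larger than the harmonic mean of $c^*$, and strictly larger than the speed predicted by the linearization.

\begin{rem}[Nicholson's equation]
Theorem \ref{THEO} also locates the interface for $f(x,u)=\alpha(x)ue^{-u}$ outside the monotone regime, by Thieme's method of monotone envelopes \cite{Thieme}. Let $\alpha$ be uniformly continuous with $1<\alpha_0\le\alpha\le\alpha_1$, and let $\varphi$ satisfy Assumption \ref{ASS} $(ii)$ with $\theta=0$. Then $0\le\ue\le\alpha_1$, and on this range
\[
\frac{\alpha(x)u}{1+e^{\alpha_1}u}\le f(x,u)\le\frac{\alpha(x)u}{1+u}.
\]
After rescaling $u$, both envelopes satisfy Assumption \ref{ASS} $(i)$. They lie below their common linearization $\alpha(x)u$, so they are pulled and have the same arrival time $T$. By comparison, Theorem \ref{THEO} $(ii)$ holds, and $\ue\ge(\alpha_0-1)e^{-\alpha_1}-o(1)$ uniformly in the region of Theorem \ref{THEO} $(i)$.
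\end{rem}

\end{document}
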